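\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Generators for the plethysm semigroup]{A polynomial bound for the generators of the plethysm semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The semigroup of partitions that occur in the plethysms $\Sym^d(\Sym^n\bC^N)$, $d\geq 0$, is generated by partitions of size at most $(nN)^C$, where $C$ is an absolute constant.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
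Let $n\geq 2$ and $N\geq 1$. Let $\cS(n,N)$ be the set of partitions $\lambda$ with at most $N$ rows such that the irreducible $\GL_N$-module of highest weight $\lambda$ occurs in $\Sym^d(\Sym^n\bC^N)$, where $d=|\lambda|/n$.

The highest weight vectors of these plethysms span the algebra of covariants of a form of degree $n$ in $N$ variables. This algebra is a domain, and Hilbert proved that it is finitely generated. So $\cS(n,N)$ is a finitely generated semigroup under the addition
\begin{equation}
  \lambda+\mu=(\lambda_1+\mu_1,\lambda_2+\mu_2,\ldots).
\end{equation}
We write $\beta(n,N)$ for the least $b$ such that the members of size at most $b$ generate $\cS(n,N)$. For example, $\cS(2,N)$ consists of the partitions with even rows, so $\beta(2,N)=2N$. The four classical covariants of a binary cubic have weights $(3)$, $(4,2)$, $(6,3)$, $(6,6)$, and $\beta(3,2)=12$.

Popov \cite{P} and Derksen \cite{D} made Hilbert's theorem effective, and Derksen's estimate gives
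\begin{equation}\label{old bound}
  \beta(n,N)\leq (nN)^{O(N^2)}.
\end{equation}
We know of no earlier bound that is subexponential in $N$, even for cubic forms. One should not expect such a bound to come from generators of the algebra, since Derksen and Makam \cite{DM} showed that the invariants of four cubic forms need generators of exponential degree. Nor should one expect a simple description of the semigroup, since Fischer and Ikenmeyer \cite{FI} showed that membership is NP-hard for every fixed $n\geq3$.

Particular regions of $\cS(n,N)$ are better understood. B\"urgisser, Christandl and Ikenmeyer \cite{BCI} determined its even partitions when $n$ is even. B\"urgisser, Ikenmeyer and Panova \cite{BIP} decomposed partitions with a very long first row into small pieces. The stability theorems of Weintraub \cite{We}, Brion \cite{Br} and Manivel \cite{Ma} describe what happens when a given partition is moved far enough in certain directions, but the distance required depends on the partition. Here we treat the whole semigroup and show that $\beta(n,N)$ grows polynomially. We also show that membership becomes periodic in each direction after a polynomial distance, whatever the other rows may be. Below, $(t^j)$ is the rectangle with $t$ columns of length $j$.

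\begin{theorem}\label{main}
  There is an absolute constant $C$ such that the following hold for all $n\geq2$ and $N\geq1$, with $B=(nN)^C$ and $\cS=\cS(n,N)$.
  \begin{enumerate}[\rm (i)\ ]
  \item $nN\leq\beta(n,N)\leq B$.
  \item If $\lambda$ has at most $N$ rows and $\lambda_j-\lambda_{j+1}\geq B$, then $\lambda\in\cS$ if and only if $\lambda+((2n)^j)\in\cS$.
  \item Let $n\geq7$ and $1\leq k\leq N$. Then $\cS$ contains every $\lambda$ that has at most $N$ rows, size divisible by $n$, and $\lambda_k\geq B$ if and only if $N\leq\binom{n+k-2}{k-1}$.
  \end{enumerate}
\end{theorem}

The plan of the proof is the one Miller \cite{Mi} used for covering numbers of characters of symmetric groups. One splits a diagram into a small piece that carries the difficulty and a harmless remainder, and reassembles them by the semigroup property. This plan also appears in \cite{BIP} and \cite{LS}. In our situation the small piece cannot be taken from a table. We cut it out of an arbitrary highest weight vector and close the cut with a rectangle. The resulting constant $C$ is large, and we do not determine the best one.

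\section{Further notation, basic lemmas, and remarks}
Let $\cS=\cS(n,N)$, and let $m_j(\lambda)=\lambda_j-\lambda_{j+1}$ be the number of columns of $\lambda$ of length $j$. The columns of $\lambda+\mu$ are those of $\lambda$ together with those of $\mu$. Let $V=\bC^N$, with basis $e_1,\ldots,e_N$, and let $V_j$ be the span of $e_1,\ldots,e_j$. Let $W$ be the space of symmetric $n$-linear forms on $V$, which we also view as polynomials of degree $n$. The polynomial functions on $W$ form the algebra $\Sym(\Sym^nV)$. A statement holds for \emph{general} $f\in W$ if it holds on a nonempty Zariski open set.

\begin{lemma}\label{semigroup}
  If $\lambda,\mu\in\cS$, then $\lambda+\mu\in\cS$.
\end{lemma}

\begin{proof}
  Multiply two highest weight vectors in the domain $\Sym(\Sym^nV)$.
\end{proof}

For $\lambda$ with at most $N$ rows, label the factors of $V^{\otimes|\lambda|}$ by the boxes of $\lambda$. Let $\omega_\lambda$ be the tensor product, over the columns of $\lambda$, of the tensors
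\[
  \sum_{\sigma\in S_j}\mathrm{sgn}(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(j)},
\]
where $j$ is the length of the column. A \emph{block} is a set of $n$ boxes. Given $f\in W$ and some disjoint blocks, we can contract $\omega_\lambda$ with one copy of $f$ on each block. The result is a tensor whose factors are labelled by the leftover boxes, and a leftover box in a column of length $j$ contributes a factor $V_j$. If $\pi$ is a division of all the boxes into blocks, the result is a number $P_\pi(f)$. The next lemma is standard; see \cite{BIP}.

\begin{lemma}\label{blocks}
  $\lambda\in\cS$ if and only if some $P_\pi$ is not identically zero.
\end{lemma}

\begin{proof}
  By Schur--Weyl duality, the tensors obtained by permuting the factors of $\omega_\lambda$ span the highest weight vectors of weight $\lambda$ in $V^{\otimes nd}$. The $P_\pi$ are their images under the equivariant surjection $V^{\otimes nd}\to\Sym^d(\Sym^nV)$.
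\end{proof}

In particular, whether $\lambda\in\cS(n,N)$ does not depend on $N$, as long as $\lambda$ has at most $N$ rows. We put
\[
  r_k=\binom{n+k-2}{k-1}=\dim\Sym^{n-1}V_k.
\]

\begin{lemma}\label{injective}
  Let $k\leq h\leq N$ and $h\leq r_k$. For general $f\in W$, the map
  \[
    D_f\colon V_h\to (V_k^*)^{\otimes(n-1)},\qquad v\mapsto f(v,\cdot,\ldots,\cdot),
  \]
  is injective.
\end{lemma}

\begin{proof}
  It suffices to give one such $f$. Choose distinct monomials $g_{k+1},\ldots,g_h$ of degree $n-1$ in $x_1,\ldots,x_k$, none of them a power of a single variable. Let $f=\sum_{i\leq k}x_i^n+\sum_{k<i\leq h}x_ig_i$. Then $D_f(e_1),\ldots,D_f(e_h)$ are nonzero multiples of distinct monomials.
\end{proof}

The next two lemmas are qualitative, and we shall apply them to only finitely many cases. The first is a special case of the theory of degree periods in \cite{BI}.

\begin{lemma}\label{fermat}
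  Let $n\geq3$ and $k\geq1$. Then $(t^k)\in\cS(n,k)$ for all sufficiently large multiples $t$ of $2n$.
\end{lemma}

\begin{proof}
  The $\SL_k$-orbit of $F=x_1^n+\cdots+x_k^n$ is closed, by the Kempf--Ness criterion \cite{KN}. Consider the positive degrees of homogeneous $\SL_k$-invariants that do not vanish at $F$. They form a nonempty set closed under addition. Let $e$ be its greatest common divisor, and let $\xi$ be a primitive $e$th root of unity. Invariants separate closed orbits, so $\xi F=F\circ g$ for some $g\in\SL_k$. Comparing Hessians shows that $g$ is a monomial matrix, and its nonzero entries are then $n$th roots of $\xi$. Hence $1=\det(g)^n=\pm\xi^k$, so $e$ divides $2k$. Every large multiple $d$ of $2k$ is therefore the degree of a nonzero invariant, whose weight is $((nd/k)^k)$.
\end{proof}

\begin{lemma}\label{weyl}
  Fix $n$ and $h$, and let $U$ be the upper unitriangular subgroup of $\GL(V_h)$. There is a constant $c$ such that, for every $s\geq0$, the algebra
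  \[
    \Sym\big(\Sym^nV_h\oplus V_h^{\oplus s}\big)^U
  \]
  is generated by weight vectors of degree at most $c$ that are homogeneous in each of the $s+1$ summands.
\end{lemma}

\begin{proof}
  For each $s\leq h$ the algebra is finitely generated \cite[\S9]{G}. For $s>h$ we use Weyl's polarization argument \cite{W}. By Cauchy's formula, the $\GL_s$-constituents of the algebra have at most $h$ rows. So the algebra is spanned by the $\GL_s$-translates of its subalgebra for $s=h$, and $\GL_s$ acts by automorphisms that preserve degree. Finally, replace each generator by its homogeneous weight components.
\end{proof}

We close the section with two remarks on Theorem~\ref{main}. First, suppose that $n$ is written in unary and that $\lambda$, with $N$ rows, is written in binary. Replace each $m_j(\lambda)\geq B$ by the integer in $[B,B+2n)$ that is congruent to it modulo $2n$. By part (ii), this does not affect membership in $\cS$, and the new partition has size at most $N^2(B+2n)$. So plethysm positivity with $\lambda$ in binary reduces in polynomial time to the same problem in unary. The unary problem lies in QMA, because plethysm coefficients with unary input are in \#BQP \cite{CHPPW}. Hence the binary problem lies in QMA as well.

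Second, generators of small degree control occurrence in subvarieties of $W$. Let $X\subseteq W$ be an irreducible $\GL_N$-stable subvariety that contains all sums of $B$ $n$th powers of linear forms. Such powers span $W$, so by polarization no nonzero homogeneous polynomial of degree at most $B$ vanishes on $X$. By part (i), every member of $\cS$ then occurs in the domain $\bC[X]$. This is an unpadded counterpart of the main theorem of \cite{BIP}; compare \cite{Bu,GIP}.

\section{Proof of Theorem 1.1}
Until the final proof we assume $n\geq3$. Lemmas~\ref{family}--\ref{span} show that a rectangle of polynomial width can close any cut. Lemmas~\ref{cut} and~\ref{soft cut} make the cuts.

Let $\ep_1,\ldots,\ep_k$ be the unit vectors of $\mathbf Z^k$, and write $z^\alpha=z_1^{\alpha_1}\cdots z_k^{\alpha_k}$.

\begin{lemma}\label{family}
  There is an absolute constant $k_0\geq42$ with the following property. If $n\geq7$ and $k\geq2$, or if $k\geq k_0$, then there is a set $\cA$ of at most $2k$ vectors in $\mathbf Z_{\geq0}^k$, each with coordinate sum $n$, such that:
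  \begin{enumerate}[\rm (a)]
  \item every coordinate of every $\alpha\in\cA$ is at most $n-2$;
  \item no two members of $\cA$ differ by a vector $\ep_i-\ep_j$ with $i\neq j$;
  \item if $z_1,\ldots,z_k$ are $n$th roots of unity and $z^\alpha=1$ for all $\alpha\in\cA$, then $z_1=\cdots=z_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $n\geq7$, take $(n-2)\ep_1+2\ep_j$ and $(n-5)\ep_1+5\ep_j$ for $2\leq j\leq k$. Conditions (a) and (b) are clear. In (c) we get $(z_j/z_1)^2=(z_j/z_1)^5=1$, so $z_j=z_1$.

  Let $3\leq n\leq6$. The map $(z_1,z_2,z_3)\mapsto(z_2,z_3,z_3^2/z_1)$ permutes the triples of $n$th roots of unity. Let $L\geq10$ be a multiple of its order for each of these four values of $n$, and let $k_0=4L+2$. For $k\geq k_0$, take
  \[
    \ep_{v-3}+(n-2)\ep_{v-1}+\ep_v\qquad(4\leq v\leq k),
  \]
  together with
  \[
    \ep_1+(n-2)\ep_{L+2}+\ep_{2L+2},\qquad \ep_3+(n-2)\ep_{3L+2}+\ep_{4L+2}.
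  \]
  Condition (a) is clear. The supports of two of these vectors share at most one index, so $\sum_i\min(\alpha_i,\alpha_i')\leq n-2$ for $\alpha\neq\alpha'$, which gives (b). In (c), the first family gives $z_v=z_{v-1}^2/z_{v-3}$, so the sequence $z_v$ has period $L$. The last two vectors then give $z_1=z_2=z_3$, and the recurrence makes the sequence constant.
\end{proof}

We give tensor powers of $\bC^k$ the standard Hermitian inner product, and we use the operator norm on matrices. For $u\in U(k)$, let $\Delta(u)=\min_{|z|=1}\|u-z\|$. If $z$ attains this minimum, the eigenvalues of $u/z$ have arguments at most $\pi\Delta(u)/2$ in absolute value. Subtracting the mean argument, we can write
\begin{equation}\label{log}
  u=z'e^{iH},\qquad |z'|=1,\qquad \Delta(u)\leq\|H\|\leq4\Delta(u),
\end{equation}
with $H$ Hermitian and traceless. Let $H$ act on tensors as a derivation. For a unit vector $f\in(\bC^k)^{\otimes n}$, the spectral theorem gives a real random variable $Y$ with
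\begin{equation}\label{spectral}
  \begin{gathered}
  \langle e^{iH}f,f\rangle=\bE\,e^{iY},\qquad |Y|\leq n\|H\|,\\
  \bE\,Y=\langle Hf,f\rangle,\qquad \bE\,Y^2=\|Hf\|^2.
  \end{gathered}
\end{equation}

In the next lemma, the use of (a) and (b) above to control $\langle Hf,f\rangle$ is the familiar device of free supports; see \cite{Fr}.

\begin{lemma}\label{rigid}
  Let $n$ and $k$ be as in Lemma~\ref{family}, and let $x=nk$. There is a symmetric unit tensor $f\in(\bC^k)^{\otimes n}$ such that $\langle Hf,f\rangle=0$ for all traceless $H$, and
  \begin{equation}\label{gap}
    |\langle uf,f\rangle|\leq1-x^{-41}\Delta(u)^2\quad\text{for all }u\in U(k).
  \end{equation}
\end{lemma}

\begin{proof}
  Note that $x\geq14$. Take $\cA$ from Lemma~\ref{family}. For $i\neq j$, some $\alpha\in\cA$ has $\alpha_i\neq\alpha_j$. Otherwise we could contradict (c) by taking $z_i=z_j^{-1}$ to be a primitive $n$th root of unity and all other coordinates to be $1$. Draw integers $c_\alpha$ independently and uniformly from $\{1,\ldots,k^2\}$, and let $b=\frac1n\sum_\alpha c_\alpha\alpha$. Two given coordinates of $b$ agree with probability at most $k^{-2}$. So we can fix the $c_\alpha$ in such a way that $b_1,\ldots,b_k$ are distinct.

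  Let $e^\alpha$ be a symmetric unit tensor of weight $\alpha$, and put
  \[
    f=\sum_{i}y_ie_i^{\otimes n}+g,\qquad
    y_i=\Big(\frac1k-x^{-10}b_i\Big)^{1/2},\qquad
    g=x^{-5}\sum_{\alpha\in\cA}\sqrt{c_\alpha}\,e^\alpha.
  \]
  We have $\sum b_i=\sum c_\alpha\leq2k^3$, and $|b_i-b_j|\geq1/n$ for $i\neq j$. Hence $f$ is a unit vector and
  \begin{equation}\label{sizes}
    1-x^{-6}\leq\sqrt k\,y_i\leq1,\qquad n\sqrt k\,\|g\|\leq x^{-3},\qquad |y_i-y_j|\geq x^{-11}\quad(i\neq j).
  \end{equation}
  By (a) and (b), no two weights occurring in $f$ differ by $\ep_i-\ep_j$. So the matrix units satisfy $\langle E_{ij}f,f\rangle=0$ for $i\neq j$. Also $\langle E_{ii}f,f\rangle=ny_i^2+nx^{-10}b_i=n/k$. This proves the first assertion.

  For \eqref{gap}, suppose first that $\Delta(u)\leq1/(4n)$, and take $H$ as in \eqref{log}, so that $\|H\|\leq1/n$. Since $n\geq3$, the weights $(n-1)\ep_i+\ep_j$ are distinct for distinct pairs $(i,j)$. Therefore
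  \[
    \|Hf\|\geq\sqrt n\,(\min_iy_i)\|H\|-n\|g\|\,\|H\|\geq\|H\|/\sqrt k.
  \]
  Let $Y,Y'$ be independent copies of the variable in \eqref{spectral}. Since $\bE\,Y=0$ and $\cos\theta\leq1-\theta^2/3$ for $|\theta|\leq2$,
  \[
    |\langle uf,f\rangle|^2=\bE\cos(Y-Y')\leq1-\frac23\|Hf\|^2\leq1-\frac{2\Delta(u)^2}{3k}.
  \]
  This gives \eqref{gap} in the present case.

  For the remaining case, we claim that
  \begin{equation}\label{coarse}
    \|uf-f\|\leq x^{-20}\quad\text{implies}\quad\Delta(u)\leq1/(4n).
  \end{equation}
  Let $v\in\bC^k$ be a unit vector, let $v_i$ be a coordinate of largest modulus, and let $s=1-|v_i|^2$. Then
  \[
    \Big|\sum_jy_jv_j^n\Big|\leq|v_i|\sum_jy_j|v_j|^2\leq\Big(1-\frac s2\Big)\Big(y_i+\frac{sx^{-6}}{\sqrt k}\Big).
  \]
  The component of $v^{\otimes n}$ in the weights $\alpha$ with $\alpha_i\leq n-2$ has squared norm at most $\binom n2s^2$. So $|\langle v^{\otimes n},g\rangle|\leq ns\|g\|$ by (a). With \eqref{sizes}, these estimates give
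  \begin{equation}\label{peak}
    |\langle v^{\otimes n},f\rangle|\leq y_i-\frac{s}{4\sqrt k}.
  \end{equation}

  Now assume $\|uf-f\|\leq x^{-20}$. Apply \eqref{peak} to $v=ue_j$, and call the resulting index and number $\sigma(j)$ and $s_j$. The left side of \eqref{peak} is at least $y_j-x^{-20}$, so
  \[
    0\leq s_j\leq4\sqrt k\,\big(y_{\sigma(j)}-y_j+x^{-20}\big)<1/2.
  \]
  Thus $|u_{\sigma(j),j}|^2>1/2$, and $\sigma$ is a permutation because $u$ is unitary. By the last inequality in \eqref{sizes}, $y_{\sigma(j)}\geq y_j$ for all $j$. Hence $\sigma$ is the identity and $s_j\leq4\sqrt k\,x^{-20}$.

  Let $D$ be the diagonal matrix with entries $d_j=u_{jj}/|u_{jj}|$. Then $\|u-D\|^2\leq\sum_j2s_j\leq x^{-18}$, and so
  \[
    \|Df-f\|\leq x^{-20}+nx^{-9}\leq x^{-8}.
  \]
  Every coefficient in the definition of $f$ is at least $x^{-5}$. Hence $|d_j^n-1|\leq x^{-3}$ for all $j$, and $|d^\alpha-1|\leq x^{-3}$ for all $\alpha\in\cA$. Let $z_j$ be the $n$th root of unity nearest to $d_j$. Then $|d_j-z_j|\leq2x^{-3}/n$, so $|z^\alpha-1|\leq3x^{-3}$. An $n$th root of unity other than $1$ is at distance at least $4/n$ from $1$, so $z^\alpha=1$ for all $\alpha\in\cA$. By (c), the $z_j$ are equal. Therefore $\Delta(u)\leq x^{-9}+x^{-3}\leq1/(4n)$, which proves \eqref{coarse}.

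  Finally, suppose $\Delta(u)>1/(4n)$. After multiplying $u$ by a scalar, we may assume $\langle uf,f\rangle\geq0$. Then $2-2\langle uf,f\rangle>x^{-40}$ by \eqref{coarse}, and \eqref{gap} follows because $\Delta(u)\leq2$.
\end{proof}

Call $k$ \emph{good} if $n\geq7$ or $k\geq k_0$. Only finitely many pairs $(n,k)$ fail this condition. By Lemma~\ref{fermat}, we can therefore fix an absolute integer $c_0\geq151$ such that, for each of these pairs, $(t^k)\in\cS(n,k)$ whenever $2n\mid t$ and $t\geq(nk)^{c_0}$. For all $k$, put
\[
  w_k=2(nk)^{c_0},\qquad R_k=(w_k^{\,k}),
\]
so that $R_k$ is the rectangle with $w_k$ columns of length $k$.

Let $k\leq N$, $0\leq p\leq kt$, and $kt\equiv p\pmod n$. Choose an ordered list of $p$ boxes of $(t^k)$, divide the other boxes into blocks, and contract $\omega_{(t^k)}$ with $f$ on these blocks. We call the resulting map $\Gamma\colon W\to V_k^{\otimes p}$ a \emph{$(p,t)$-covariant}.

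The proof of the next lemma rests on the principle that the center of the group dominates a high power of a matrix coefficient. It appears for finite groups in \cite[\S2]{Mi} and asymptotically for compact groups in \cite{FW}. What we need is a polynomial rate.

\begin{lemma}\label{span}
  Let $k\leq N$ be good, let $t\geq(p+1)w_k$, and let $kt\equiv p\pmod n$. For general $f\in W$, the values $\Gamma(f)$ of the $(p,t)$-covariants span $V_k^{\otimes p}$.
\end{lemma}

\begin{proof}
  The values depend only on the restriction of $f$ to $V_k$, so we may assume $N=k$. Spanning is an open condition, so one $f$ suffices. For $k=1$, any $f\neq0$ will do. For $k\geq2$, identify $V^*$ with $\bC^k$, and take $f$ and $x=nk$ from Lemma~\ref{rigid}.

  It is enough to prove spanning when $p\leq n$ and $t\geq w_k$. Indeed, write $p=qn+p_0$ with $0\leq p_0<n$. The tensor product of $q$ $(n,w_k)$-covariants and one $(p_0,t-qw_k)$-covariant is a $(p,t)$-covariant, and $t-qw_k\geq w_k$.

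  So let $p\leq n$ and $t\geq w_k$, and write $kt=nd+p$. Then $d\geq x^{150}$. Suppose that a unit vector $\theta\in(V^*)^{\otimes p}$ annihilates every $\Gamma(f)$. Then $f^{\otimes d}\otimes\theta$ annihilates every permutation of $\omega_{(t^k)}$, and hence every $\SL_k$-invariant in $V^{\otimes kt}$. Its projection to the $\SL_k$-invariants of $(V^*)^{\otimes kt}$ is therefore zero. The squared norm of this projection is
  \[
    I=\int_{U(k)}\varphi(u)^d\,\psi(u)\det(u)^{-t}\,du,\qquad
    \varphi(u)=\langle uf,f\rangle,\quad\psi(u)=\langle u\theta,\theta\rangle.
  \]
  We obtain a contradiction by showing that $I>0$.

  Let $\eta=1/(4nd^{1/3})$, and suppose $\Delta(u)\leq\eta$. The integrand is unchanged when $u$ is multiplied by a scalar, so we may assume $u=e^{iH}$ as in \eqref{log}. Then $\det u=1$. In \eqref{spectral} we have $\bE\,Y=0$ and $|Y|\leq4n\Delta(u)\leq d^{-1/3}$. Hence
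  \[
    \operatorname{Re}\varphi(u)\geq1-8n^2\Delta(u)^2\geq\frac12,\qquad
    |\operatorname{Im}\varphi(u)|=|\bE(\sin Y-Y)|\leq\frac1{6d}.
  \]
  So $|\arg\varphi(u)^d|\leq1/3$. Also $|\psi(u)-1|\leq p\|H\|\leq1/4$. The real part of the integrand is therefore at least $|\varphi(u)|^d/2$. If moreover $\Delta(u)\leq\eta_0$, where $\eta_0=1/(4n\sqrt d)$, then it is at least $\frac12(1-\frac1{2d})^d\geq\frac14$.

  The group $U(k)$ lies in the unit ball of a real normed space of dimension $2k^2$. By comparing volumes, it is covered by at most $(3/\eta_0)^{2k^2}$ balls of radius $\eta_0$ centered in $U(k)$. So the set where $\Delta(u)\leq\eta_0$ has Haar measure at least $(144n^2d)^{-k^2}\geq d^{-2k^2}$.

  Where $\Delta(u)>\eta$, the integrand has modulus at most $\exp(-d\eta^2x^{-41})$ by \eqref{gap}. Altogether,
  \[
    I\geq\frac14d^{-2k^2}-\exp\Big(-\frac{d^{1/3}}{16n^2x^{41}}\Big).
  \]
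  The right side is positive when $d^{1/3}>48x^{43}\log d$, and this holds because $d\geq x^{150}$ and $x\geq14$.
\end{proof}

The case $p=0$ of Lemma~\ref{span}, together with the choice of $c_0$, shows that for every $j\leq N$,
\begin{equation}\label{rectangles}
  (t^j)\in\cS\quad\text{whenever }2n\mid t\text{ and }t\geq w_j.
\end{equation}
In particular, $R_j\in\cS$. We say that $\lambda$ \emph{reduces to} $\mu$ if $\mu\in\cS$ and
\[
  \lambda=\mu+q_1R_1+\cdots+q_NR_N
\]
for some integers $q_j\geq0$. In that case $\lambda\in\cS$ by Lemma~\ref{semigroup}. Let $c_1=2c_0+4$.

\begin{lemma}\label{cut}
  Let $k$ be good, and let $k\leq h\leq N$ and $h\leq r_k$. Let $\lambda\in\cS$ have $a$ boxes in columns of length greater than $h$, and suppose
  \[
    m_k(\lambda)\geq(a+1)(nh)^{c_1}.
  \]
  Then $\lambda$ reduces to a partition of size at most $(a+1)(nh)^{c_1}$. If $a=0$, the hypothesis $\lambda\in\cS$ can be weakened to $n\mid|\lambda|$.
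\end{lemma}

\begin{proof}
  Call a column \emph{long} if its length exceeds $h$, and \emph{short} otherwise. If $a>0$, choose $\pi$ with $P_\pi\neq0$, and \emph{mark} the blocks of $\pi$ that meet a long column. There are at most $a$ marked blocks. If $a=0$, there are no marked blocks and we need no $\pi$.

  Select every column that meets a marked block. This selects all the long columns and at most $na$ short ones. Then, for each $j\leq h$ other than $k$, select fewer than $w_j$ further columns of length $j$, so that the number of unselected columns of length $j$ is divisible by $w_j$. Let $\kappa$ be the partition formed by the selected columns, and let $s$ be the number of its boxes that lie in no marked block. These $s$ boxes lie in short columns. Writing $w=w_h$, we have
  \begin{equation}\label{kappa}
    s\leq|\kappa|-a\leq h(na+hw)\leq(a+1)h^2w.
  \end{equation}

  Contracting $\omega_\kappa$ with $f$ on the marked blocks gives a tensor $\Phi(f)\in V_h^{\otimes s}$. The polynomial map $\Phi$ is not zero. Indeed, if $a>0$, then $P_\pi(f)$ is a contraction of $\Phi(f)$ with other tensors, and if $a=0$, then $\Phi(f)=\omega_\kappa$. Let $p=(n-1)s$. By Lemma~\ref{injective}, the tensor
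  \[
    \Theta(f)=D_f^{\otimes s}\,\Phi(f)\in(V_k^*)^{\otimes p}
  \]
  is nonzero for general $f$.

  Let $m$ be the number of unselected columns of length $k$. Choose $t$ with
  \[
    t\equiv m\pmod{w_k},\qquad(p+1)w_k\leq t<(p+2)w_k.
  \]
  By \eqref{kappa}, $t\leq(a+1)nh^2w^2$. Since $m\geq m_k(\lambda)-na$, the hypothesis gives $t\leq m$. Put $\mu=\kappa+(t^k)$. By construction, $\lambda$ is the sum of $\mu$ and some of the rectangles $R_j$, and
  \[
    |\mu|\leq3(a+1)nh^3w^2\leq(a+1)(nh)^{c_1}.
  \]

  It remains to show that $\mu\in\cS$. Since $n$ divides $|\lambda|$ and every $w_j$, it divides $|\mu|=|\kappa|+kt$. Also $|\kappa|\equiv s\pmod n$, so
  \[
    kt\equiv-s\equiv p\pmod n.
  \]
  Thus Lemma~\ref{span} applies. For general $f$, we have $\Theta(f)\neq0$ and the values $\Gamma(f)$ span $V_k^{\otimes p}$. Hence $\langle\Theta(f),\Gamma(f)\rangle\neq0$ for some $f$ and some $(p,t)$-covariant $\Gamma$, where the brackets denote the natural pairing. This number equals $\pm P_{\pi'}(f)$ for the following division $\pi'$ of $\mu$. It consists of the marked blocks, the blocks that define $\Gamma$, and $s$ new blocks. Each new block joins one leftover box of $\kappa$ to $n-1$ of the listed boxes of $(t^k)$. By Lemma~\ref{blocks}, $\mu\in\cS$.
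\end{proof}

\begin{lemma}\label{soft cut}
  Let $n\leq6$, and let $1\leq h\leq N$ and $h<k_0$. If $\lambda\in\cS$ has $a$ boxes in columns of length greater than $h$, then $\lambda$ reduces to a partition of size $O(a+1)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
  There are finitely many pairs $(n,h)$, so constants may depend on them. Choose $\pi$ with $P_\pi\neq0$, and define long columns and marked blocks as before. Let $\kappa$ consist of the long columns only. The marked blocks contain $s\leq na$ boxes of short columns. Contracting the short columns with $f$ on the unmarked blocks gives an element
  \[
    \Psi\in\Sym(\Sym^nV_h)\otimes V_h^{\otimes s}.
  \]
  It is $U$-invariant of weight $\lambda-\kappa$, so it belongs to the algebra of Lemma~\ref{weyl}, and it has degree one in each of the $s$ copies of $V_h$.

  For any $U$-invariant weight vector $\Psi'$ in $\Sym(\Sym^nV_h)\otimes V_h^{\otimes s}$, let $P[\Psi']$ be the polynomial obtained by contracting $\omega_\kappa\otimes\Psi'(f)$ with $f$ on the marked blocks. The upper unitriangular subgroup of $\GL_N$ acts on $V_h$ through $U$. So $P[\Psi']$ is either zero or a highest weight vector, whose weight is $\kappa$ plus the weight of $\Psi'$. Moreover, $P[\Psi]=\pm P_\pi\neq0$.

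  Expand $\Psi$ as a linear combination of products of the generators in Lemma~\ref{weyl}, each product having the same weight and degrees as $\Psi$. Some product $\Psi'$ has $P[\Psi']\neq0$. Write $\Psi'=\Psi_0Q_1\cdots Q_l$, where the $Q_i$ are the factors that lie in $\Sym(\Sym^nV_h)$. Then $\Psi_0$ is a product of at most $s$ generators, and $P[\Psi']=P[\Psi_0]Q_1\cdots Q_l$. Hence
  \[
    \lambda=\mu_0+\nu^1+\cdots+\nu^l,
  \]
  where $\mu_0\in\cS$ has size $O(a+1)$, and the $\nu^i\in\cS$ have at most $h$ rows and bounded size.

  Let $M=w_1\cdots w_h$. If $\nu$ has at most $h$ rows, then $M\nu$ is a sum of rectangles $R_j$. So we remove equal summands $\nu^i$ in groups of $M$. A bounded number of summands remain, and we add them to $\mu_0$ by Lemma~\ref{semigroup}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1.1}]
  If $n=2$, then $\cS$ consists of the partitions with even rows and the theorem is clear. Assume $n\geq3$. We first show that there is an absolute constant $c_2$ such that
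  \begin{equation}\label{reduce}
    \text{every $\lambda\in\cS$ reduces to a partition of size at most $(nN)^{c_2}$.}
  \end{equation}

  Let $k_*$ be the smallest good integer, so that $k_*=1$ for $n\geq7$ and $k_*=k_0$ otherwise. Put $h_0=N$. As long as $h_i\geq k_*$, define $h_{i+1}$ so that $h_{i+1}+1$ is the smallest $k\geq k_*$ with $r_k\geq h_i$. Since $r_h\geq h$, the sequence strictly decreases, and it stops at some $h_l<k_*$. Every $k$ with $h_{i+1}<k\leq h_i$ is good and satisfies $r_k\geq h_i$.

  If $i<l-1$, then $h_{i+1}\geq k_*$, so $r_{h_{i+1}}<h_i$ by minimality. Now $r_h\geq h(h+1)/2\geq h^{3/2}$ for all $h\geq1$, and $r_h\geq n$ for $h\geq2$. Therefore $h_{i+1}\leq h_i^{2/3}$ for $i<l-1$, and $h_i>n$ for $i<l-2$. It follows that
  \begin{equation}\label{product}
    \prod_{i<l}nh_i\leq n^2\prod_{i<l}h_i^2\leq n^2N^6.
  \end{equation}

  Let $\lambda\in\cS$, and let $a_i$ be the number of boxes of $\lambda$ in columns of length greater than $h_i$. Thus $a_0=0$. Call $i<l$ \emph{rich} if
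  \[
    m_k(\lambda)\geq(a_i+1)(nh_i)^{c_1}\quad\text{for some $k$ with }h_{i+1}<k\leq h_i.
  \]
  If $i$ is not rich, then the columns with lengths in this range contain at most $h_i^2(a_i+1)(nh_i)^{c_1}$ boxes, so
  \begin{equation}\label{growth}
    a_{i+1}+1\leq(a_i+1)(nh_i)^{c_1+2}.
  \end{equation}

  Suppose that there is a rich index, and let $i$ be the smallest one. By Lemma~\ref{cut}, $\lambda$ reduces to a partition of size at most $(a_i+1)(nh_i)^{c_1}$. By \eqref{product} and \eqref{growth}, this is at most $(n^2N^6)^{c_1+2}$.

  Suppose instead that there is no rich index. Then $a_l+1\leq(n^2N^6)^{c_1+2}$. If $n\geq7$, then $h_l=0$ and $|\lambda|=a_l$, so $\lambda$ itself is small enough. If $n\leq6$, then $1\leq h_l<k_0$, and we apply Lemma~\ref{soft cut} with $h=h_l$. This proves \eqref{reduce}.

  Now choose an absolute integer $C$ so large that
  \[
    B\geq(nN)^{c_2}+Nw_N\quad\text{and}\quad B\geq N(nN)^{c_1}.
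  \]

  For (i), the rectangles $R_j$ lie in $\cS$ and have size at most $Nw_N$. So \eqref{reduce} gives $\beta(n,N)\leq B$. In the other direction, $R_N$ has $N$ rows, so every generating set contains a partition with $N$ rows. By Pieri's rule, a constituent of $(\Sym^nV)^{\otimes d}$ has at most $d$ rows. Hence that partition has size at least $nN$.

  For (ii), let $\lambda^+=\lambda+((2n)^j)$, and suppose that $\lambda$ or $\lambda^+$ lies in $\cS$. By \eqref{reduce}, we can write that partition as
  \[
    \mu+(t_1^1)+\cdots+(t_N^N),\qquad\mu\in\cS,\quad|\mu|\leq(nN)^{c_2},\quad w_i\mid t_i.
  \]
  Since $m_j(\lambda)\geq B$, we have $t_j\geq w_j$ in the case of $\lambda$, and $t_j\geq w_j+2n$ in the case of $\lambda^+$. The other partition is obtained by increasing or decreasing $t_j$ by $2n$, respectively. It lies in $\cS$ by \eqref{rectangles} and Lemma~\ref{semigroup}.

  For (iii), suppose first that $N\leq r_k$, and let $\lambda$ be as in the statement. Since $\lambda_k\geq B$, some $j$ with $k\leq j\leq N$ has $m_j(\lambda)\geq(nN)^{c_1}$. This $j$ is good and $r_j\geq N$. So Lemma~\ref{cut}, with $h=N$ and $a=0$, gives $\lambda\in\cS$.

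  Suppose now that $N>r_k$. Let $\lambda$ have one column of length $N$ and $B$ columns of length $k$, together with enough columns of length $1$ to make $|\lambda|$ divisible by $n$. Consider any division $\pi$ into blocks. If two boxes of the first column lie in one block, then $P_\pi=0$ because $f$ is symmetric. Otherwise, each box of the first column shares its block with $n-1$ boxes from columns of length at most $k$. Then $P_\pi(f)$ is a contraction of $D_f(e_1)\wedge\cdots\wedge D_f(e_N)$, where $D_f$ is defined as in Lemma~\ref{injective} with $h=N$. This wedge product is zero, since $D_f$ has rank at most $r_k<N$. By Lemma~\ref{blocks}, $\lambda\notin\cS$.
\end{proof}

\end{document}
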